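\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}

\title[Nef vector bundles with $c_1=3$ via minimal resolutions]
{Nef vector bundles on a projective space with first Chern class three
via minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ohno's classification of nef vector bundles
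with first Chern class three on a projective space;
it does not use the classification in the globally generated case.
The proof also shows that the three cases whose existence Ohno left open
are empty, so that such a bundle is globally generated
whenever the projective space has dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an algebraically closed field $K$ of characteristic zero,
and consider a nef vector bundle $\cE$ on $\PP^n$, $n\geq 2$,
with rank $r$ and Chern classes $c_i$.
The bundles with $c_1\leq 2$ were determined by
Peternell-Szurek-Wi\'sniewski \cite{PSW} by means of extremal contractions,
and again by Ohno \cite{Osmall} by means of exceptional sequences.
Ohno went on to treat $c_1=3$ in \cite[Theorem~1]{O}.
Our purpose is to give a short proof of that theorem,
in the following sharper form.
The cases are numbered as in \cite{O}.

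\begin{thm}\label{main}
Suppose that $\cE$ is nef of rank $r$ on $\PP^n$, $n\geq 2$, and that $c_1=3$.
Then either
\begin{enumerate}
\item[$(1)$] $c_2=0$, $\cE\cong\cO(3)\oplus\cO^{\oplus r-1}$;
\item[$(2)$] $c_2=2$, $\cE\cong\cO(2)\oplus\cO(1)\oplus\cO^{\oplus r-2}$;
\item[$(3)$] $c_2=3$, $\cE\cong\cO(1)^{\oplus 3}\oplus\cO^{\oplus r-3}$;
\item[$(4)$] $c_2=3$, $n=2$, $\cE\cong T_{\PP^2}\oplus\cO^{\oplus r-2}$;
\end{enumerate}
or $\cE$ has one of the resolutions below:
\begin{enumerate}
\item[$(5)$] $c_2=3$,
$0\to\cO(-1)\to\cO(2)\oplus\cO^{\oplus r}\to\cE\to 0$;
\item[$(6)$] $c_2=4$,
$0\to\cO(-1)\to\cO(1)^{\oplus 2}\oplus\cO^{\oplus r-1}\to\cE\to 0$;
\item[$(7)$] $c_2=4$, $n=3$,
\[0\to\cO(-2)\to\cO(-1)^{\oplus 4}\to\cO(1)\oplus\cO^{\oplus r+2}\to\cE\to 0;\]
\item[$(8)$] $c_2=4$, $n=4$,
\[0\to\cO(-3)\to\cO(-2)^{\oplus 5}\to\cO(-1)^{\oplus 10}
\to\cO^{\oplus r+6}\to\cE\to 0;\]
\item[$(9)$] $c_2=5$,
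$0\to\cO(-1)^{\oplus 2}\to\cO(1)\oplus\cO^{\oplus r+1}\to\cE\to 0$;
\item[$(10)$] $c_2=5$, $n\in\{3,4\}$,
$0\to\cO(-2)\to\cO(-1)^{\oplus 5}\to\cO^{\oplus r+4}\to\cE\to 0$;
\item[$(11)$] $c_2=6$,
$0\to\cO(-1)^{\oplus 3}\to\cO^{\oplus r+3}\to\cE\to 0$;
\item[$(12)$] $c_2=6$,
$0\to\cO(-2)\to\cO(1)\oplus\cO^{\oplus r}\to\cE\to 0$;
\item[$(13)$] $c_2=7$,
$0\to\cO(-2)\oplus\cO(-1)\to\cO^{\oplus r+2}\to\cE\to 0$;
\item[$(14)$] $c_2=8$, $n=2$,
$0\to\cO(-2)^{\oplus 2}\to\cO^{\oplus r+1}\oplus\cO(-1)\to\cE\to 0$;
\item[$(15)$] $c_2=9$,
$0\to\cO(-3)\to\cO^{\oplus r+1}\to\cE\to 0$;
\item[$(16)$] $c_2=9$, $n=2$,
$0\to\cO(-2)^{\oplus 3}\to\cO^{\oplus r}\oplus\cO(-1)^{\oplus 3}\to\cE\to 0$.
\end{enumerate}
\end{thm}

The list in \cite[Theorem~1]{O} consists of these sixteen cases
and four further alternatives (17)--(20), recalled in \S\ref{remarks}.
Hence Theorem~\ref{main} implies Ohno's theorem.
Examples for (1)--(17) are discussed in \cite{O},
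whereas the existence of bundles in (18)--(20) is left undecided there.
We obtain the following, which answers \cite[Question~1]{O} in the negative.

\begin{cor}\label{cor}
No nef vector bundle belongs to the case $(18)$, $(19)$, or $(20)$
of \cite[Theorem~1]{O}, and those in the case $(17)$ belong to the case $(16)$.
A nef vector bundle on $\PP^n$ with $c_1=3$ is globally generated
as soon as $n\geq 3$ or $c_2\leq 7$.
\end{cor}

The globally generated bundles with $c_1=3$ are known from the work of
Anghel-Manolache \cite{AM} and Sierra-Ugaglia \cite{SU};
another proof is due to Anghel-Coand\u{a}-Manolache \cite{ACM}.
For $c_2\leq 7$, Ohno proves global generation and then appeals to \cite{AM,SU}.
The case $c_2=8$ occupies a separate paper \cite{Oeight},
and the case $c_2=9$ requires a long study of the terms of a spectral sequence,
together with the classification for $c_1\leq 2$.
We know of no other proof.

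The proof below assumes none of these classifications,
and it needs neither the Kodaira nor the Kawamata-Viehweg vanishing theorem.
Its main point is that, on $\PP^2$, the negative part of the minimal resolution
of $\cE$ defines another nef bundle $\cG$, with $c_1(\cG)\leq 3$
and $H^0(\cG(-1))=0$.
The inequality $c_2(\cG)\leq c_1(\cG)^2$ then determines
the shape of the resolution.
If $c_2\neq 4,5$, the lower bounds for $c_3$ force this shape
to persist in higher dimensions.
If $c_2=4$ or $5$, an extension of $\cE$ by a trivial bundle
is a direct sum of exterior powers of $T_{\PP^n}(-1)$.

The auxiliary tools are borrowed.
Lemma~\ref{bilinear} is the classical bilinear map lemma
(cf.\ \cite[Lemma~5.1]{H}).
Killing $H^1(\cE^\vee)$ by an extension and then splitting off $\cO(1)$
is a device of \cite[\S 2]{SU},
where the Riemann-Roch formula on $\PP^3$ is also compared with plane sections.
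The inequality between degrees in the proof of Lemma~\ref{numerical}
is that of Bohnhorst-Spindler \cite{BS},
and Lemma~\ref{cthree} is Castelnuovo's count of the genus of a space curve,
written for vector bundles.
The order $\PP^2$, $\PP^3$, $\PP^n$ is that of \cite{ACM},
and the lifting of resolutions by Horrocks' criterion is as in \cite{AM,ACM}.

The plan is the following.
The standard results that we quote are stated in \S\ref{prelim},
and four elementary lemmas are proved in \S\ref{lemmas}.
The argument on $\PP^2$ is the subject of \S\ref{keysection}.
Theorem~\ref{main} is proved in \S\ref{proofsection},
and Corollary~\ref{cor} in \S\ref{remarks}.

\subsection{Notation and conventions}
Chern classes on $\PP^n$ are regarded as integers,
and $c_i$ alone means $c_i(\cE)$.
Let $S$ be the homogeneous coordinate ring of $\PP^n$.
For a vector bundle $\cF$ we write $\cF^\vee$ for the dual,
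$h^q(\cF)$ for $\dim H^q(\cF)$,
and $H^q_*(\cF)$ for the graded $S$-module $\bigoplus_t H^q(\cF(t))$.
This module is finite-dimensional if $0<q<n$.

A \emph{short resolution} of a vector bundle $\cE$ is an exact sequence
\begin{equation}\label{short}
0\to\cB=\bigoplus_j\cO(b_j)\xrightarrow{\ \varphi\ }
\cA=\bigoplus_i\cO(a_i)\to\cE\to 0
\end{equation}
which is minimal, that is, $\varphi_{ij}=0$ whenever $a_i\leq b_j$.
The map $\varphi$ is injective on every fibre,
and the restriction of \eqref{short} to a plane is again a short resolution.
We say that \eqref{short} is of \emph{type} $(k)$
if $\cA$ and $\cB$ are as in the case $(k)$ of Theorem~\ref{main}.
For the types (1)--(3) this means that $\cB=0$
and $\cA$ is the direct sum displayed there;
for the type (4) it means that $\cB=\cO$
and $\cA=\cO(1)^{\oplus 3}\oplus\cO^{\oplus r-2}$.
In every case of Theorem~\ref{main} the value of $c_2$ follows
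from the resolution by the Whitney formula.

\section{Preliminaries}\label{prelim}

A vector bundle $\cF$ on $\PP^n$ is nef if and only if,
for every finite morphism $f\colon C\to\PP^n$ from a smooth projective curve,
all quotient line bundles of $f^*\cF$ have non-negative degree
\cite[Proposition~6.1.18]{L}.
Thus restrictions, quotient bundles, and extensions of nef bundles are nef.
If $\cF$ is nef and $t<0$, then $\cF^\vee(t)$ has no non-zero section
on any line, and hence none on $\PP^n$.
A nef bundle satisfies
\begin{align}
c_1(\cF)&\geq 0, & c_2(\cF)&\leq c_1(\cF)^2, \label{ineqtwo}\\
c_3(\cF)&\geq 0, & c_3(\cF)&\geq 2c_1(\cF)c_2(\cF)-c_1(\cF)^3
\quad(n\geq 3).\label{ineqthree}
\end{align}
The inequalities on the left are in \cite[Theorem~8.2.1]{L}.
Those on the right say that the tautological divisor of the restriction
of $\cF$ to $\PP^2$ or $\PP^3$ has non-negative top self-intersection.

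We also use the following facts about an arbitrary vector bundle $\cF$.

\smallskip\noindent\emph{Riemann-Roch.}
On $\PP^2$ we have
$\chi(\cF(-1))=\frac12c_1(\cF)(c_1(\cF)+1)-c_2(\cF)$.
On $\PP^3$ the number $\chi(\cF(t))-\frac12c_3(\cF)$ depends only on
$t$, the rank, $c_1(\cF)$, and $c_2(\cF)$;
here $\cF$ may be any class in the Grothendieck group.

\smallskip\noindent\emph{Horrocks' criterion}
\cite[Chap.~I, Theorem~2.3.1]{OSS}.
If $H^q_*(\cF)=0$ for $0<q<n$, then $\cF$ is a direct sum of line bundles.

\smallskip\noindent\emph{Mumford's theorem} \cite[Theorem~1.8.3]{L}.
If $\cF$ is $0$-regular, that is, $H^q(\cF(-q))=0$ for $q>0$,
then $\cF$ is globally generated and $H^q(\cF(t))=0$ for $q>0$, $t\geq -q$.

\smallskip\noindent\emph{Beilinson's theorem}
\cite{B}, \cite[Chap.~II, \S 3.1]{OSS}.
There is a spectral sequence with
$E_1^{-p,q}=H^q(\cF(-p))\otimes\Omega^p(p)$, $0\leq p,q\leq n$,
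which converges to $\cF$ in total degree zero and to $0$ in other degrees.
Moreover $\Ext^1(\Omega^p(p),\Omega^q(q))=0$ for all $p$ and $q$.

\section{Lemmas}\label{lemmas}

\begin{lemma}\label{bilinear}
Let $M$ be a finite-dimensional graded $S$-module, and $t$ an integer.
\begin{enumerate}
\item[(i)] If $M_{t-1}\neq 0$ and $h\colon M_{t-1}\to M_t$ is injective
for every non-zero linear form $h$, then $\dim M_t\geq\dim M_{t-1}+n$.
\item[(ii)] If $M_t\neq 0$ and $h\colon M_{t-1}\to M_t$ is surjective
for every non-zero linear form $h$, then $\dim M_{t-1}\geq\dim M_t+n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the decomposable tensors in $S_1\otimes M_{t-1}$ form a closed cone
of dimension $\dim M_{t-1}+n$.
It meets the kernel of $S_1\otimes M_{t-1}\to M_t$ only at the origin,
so this kernel has codimension at least $\dim M_{t-1}+n$.
Dualizing gives (ii).
\end{proof}

\begin{lemma}\label{extension}
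Let $\cE$ be a nef vector bundle on $\PP^n$ with
$H^j(\cE(-j-2))=0$ for $0\leq j\leq n-2$.
Then there is an exact sequence
\begin{equation}\label{ext}
0\to\cO^{\oplus k}\to\tE\to\cE\to 0
\end{equation}
such that $\tE$ is nef and $\tE^\vee(1)$ is $0$-regular.
\end{lemma}
\begin{proof}
Take the extension given by a basis of $\Ext^1(\cE,\cO)=H^1(\cE^\vee)$.
Then $\tE$ is nef, and the dual of \eqref{ext} gives $H^1(\tE^\vee)=0$.
For $2\leq q\leq n$ it shows that $H^q(\tE^\vee(1-q))$ is a quotient of
$H^q(\cE^\vee(1-q))$, which is dual to $H^j(\cE(-j-2))$ with $j=n-q$.
\end{proof}

\begin{lemma}\label{numerical}
Let $\cE$ be a vector bundle on $\PP^n$, $n\geq 2$.
\begin{enumerate}
\item[(i)] If $H^q_*(\cE)=0$ for $1\leq q\leq n-2$,
then $\cE$ has a short resolution.
\item[(ii)] If $c_1=3$, then a short resolution with all $a_i\geq 0$ is of
one of the types $(1)$--$(6)$, $(9)$, $(11)$--$(13)$, $(15)$,
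and $\cE$ is in the corresponding case of Theorem~\ref{main}.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Minimal generators of $H^0_*(\cE)$ give a surjection $\cA\to\cE$
whose kernel satisfies Horrocks' criterion.

(ii) We have $\sum a_i-\sum b_j=3$.
If every $b_j$ is negative, then the non-zero $a_i$ and the $-b_j$
form two partitions of total size three.
There are ten such pairs of partitions,
and they are the listed types other than (4).

Otherwise arrange that $a_1\geq a_2\geq\cdots$ and $b_1\geq\dots\geq b_m$,
so that $b_1\geq 0$.
Fix $j$, and let $s$ be the number of indices $i$ with $a_i>b_j$.
The first $j$ columns of $\varphi$ vanish outside the first $s$ rows
and have rank $j$ at every point.
So the maximal minors of this $s\times j$ matrix generate a proper ideal of $S$
of height $n+1$.
Such an ideal has height at most $s-j+1$ \cite[Theorem~13.10]{M}.
Hence $s\geq n+j$, that is, $a_{n+j}>b_j$. It follows that
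\[
3\geq(a_1+\dots+a_n)+\sum_{j=1}^m(a_{n+j}-b_j)\geq n(b_1+1)+m.
\]
Therefore $n=2$, $\cB=\cO$, and $\cA=\cO(1)^{\oplus 3}\oplus\cO^{\oplus r-2}$.
The map $\varphi$ consists of three linear forms without common zero,
so $\cE\cong T_{\PP^2}\oplus\cO^{\oplus r-2}$.
\end{proof}

\begin{lemma}\label{cthree}
Let $\cE$ be a vector bundle on $\PP^3$, and put $M=H^1_*(\cE)$.
Let $H$ be a plane with equation $h$,
let $a_i$, $b_j$ be the degrees in a short resolution of $\cE|_H$,
and let $\gamma$ be the coefficient of $x^3$ in
$\prod(1+a_ix)/\prod(1+b_jx)$. Then
\[c_3=\gamma-2\dim M/hM.\]
\end{lemma}
\begin{proof}
Form $\cA=\bigoplus\cO(a_i)$ and $\cB=\bigoplus\cO(b_j)$ on $\PP^3$.
For every $t$ we have
\begin{align*}
h^0(\cE(t))-h^0(\cE(t-1))
&=h^0(\cE|_H(t))-\dim\Ker(h\colon M_{t-1}\to M_t),\\
h^0(\cE|_H(t))&=h^0(\cA|_H(t))-h^0(\cB|_H(t)).
\end{align*}
The kernel and the cokernel of $h$ on $M$ have the same dimension.
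Summing over all twists up to a large $t$, we therefore get
\[\chi(\cE(t))=\chi(\cA(t))-\chi(\cB(t))-\dim M/hM.\]
The class $[\cA]-[\cB]$ has the same rank, $c_1$, and $c_2$ as $\cE$,
and its third Chern class is $\gamma$. Now apply Riemann-Roch.
\end{proof}

\section{Key Lemma}\label{keysection}

\begin{lemma}\label{key}
Let \eqref{short} be a short resolution of a nef vector bundle $\cE$
on $\PP^2$ with $c_1=3$.
If some $a_i$ is negative, then it is of type $(14)$ or $(16)$.
\end{lemma}
\begin{proof}
Write $\cA=\cA_+\oplus\cA_-$ and $\cB=\cB_+\oplus\cB_-$,
where $\cA_-\neq 0$ collects the summands with $a_i\leq -1$
and $\cB_-$ those with $b_j\leq -2$.
By minimality $\varphi(\cB_+)\subset\cA_+$.
This has two consequences.
First, $\cE_+=\cA_+/\varphi(\cB_+)$ is a globally generated vector bundle.
Second, the cokernel of the component $\psi\colon\cB_-\to\cA_-$ of $\varphi$
is a quotient of $\cE$.

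As $\cB_-^\vee$ is globally generated,
we can choose a map $\iota\colon\cB_-\to\cO^{\oplus l}$
which is injective on every fibre. Define a vector bundle $\cG$ by
\begin{equation}\label{defG}
0\to\cB_-\xrightarrow{(\iota,\psi)}\cO^{\oplus l}\oplus\cA_-\to\cG\to 0.
\end{equation}
Then $\cG$ is nef.
Indeed, the sequence $\cO^{\oplus l}\to\cG\to\Coker\psi\to 0$ is exact.
So, for a curve $f\colon C\to\PP^2$, a quotient line bundle of $f^*\cG$
either has a non-zero section,
or is a quotient of $f^*\Coker\psi$ and hence of $f^*\cE$.
Put $d=c_1(\cG)=3-c_1(\cE_+)$; then $0\leq d\leq 3$.

Consider $N=H^1_*(\cG^\vee)$.
The dual of \eqref{defG} presents $N$ as a quotient of $H^0_*(\cB_-^\vee)$
by a matrix without non-zero constant entries.
Hence the degrees of the minimal generators of $N$ are exactly
the $b_j$ occurring in $\cB_-$, with multiplicity.
We have $h^0(\cG(-1))=0$ by \eqref{defG},
and $h^2(\cG(-1))=h^0(\cG^\vee(-2))=0$.
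Serre duality, Riemann-Roch, and \eqref{ineqtwo} now give
\begin{equation}\label{bound}
\dim N_{-2}=h^1(\cG(-1))=c_2(\cG)-\frac{d(d+1)}{2}\leq\frac{d(d-1)}{2}\leq 3.
\end{equation}
Moreover every non-zero linear form maps $N_{t-1}$ injectively into $N_t$
for $t<0$, because $\cG^\vee(t)$ has no non-zero section on a line.

Suppose that some $b_j\leq -3$. Then $N_{-3}\neq 0$.
By Lemma~\ref{bilinear}~(i) and \eqref{bound}, we must have
$d=3$, $\dim N_{-2}=3$, $\dim N_{-3}=1$, and $N_t=0$ for $t\leq -4$.
In particular $N_{-2}=S_1N_{-3}$, so that $\cB_-=\cO(-3)$.
But then $d=3+c_1(\cA_-)<3$, a contradiction.

Thus $\cB_-=\cO(-2)^{\oplus m}$ with $m=\dim N_{-2}$.
A summand $\cO(a_i)$ with $a_i\leq -2$ would be a quotient of $\cE$
by minimality, so $\cA_-=\cO(-1)^{\oplus a}$ with $a\geq 1$.
Now $d=2m-a$, and \eqref{bound} yields
\[d+1\leq 2m\leq d(d-1).\]
Hence $d=3$, and $(m,a)=(2,1)$ or $(3,3)$.
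Finally $\cE_+$ is globally generated with $c_1(\cE_+)=0$, so it is trivial.
Therefore $0\to\cB_+\to\cA_+\to\cE_+\to 0$ splits.
By minimality $\cB_+=0$, and $\cA_+$ is trivial.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsection}

In this section $\cE$ is a nef vector bundle on $\PP^n$ with $c_1=3$.
For a hyperplane $H$ with equation $h$, we constantly use the exact sequence
\begin{equation}\label{les}
H^{q-1}(\cE|_H(t))\to H^q(\cE(t-1))\xrightarrow{h}H^q(\cE(t))\to H^q(\cE|_H(t)).
\end{equation}

\subsection{Proof for the case $n=2$}\label{plane}
A short resolution exists by Lemma~\ref{numerical}~(i),
whose hypothesis is empty.
Either Lemma~\ref{numerical}~(ii) or Lemma~\ref{key} applies to it.
Note that this determines the possible types of every short resolution of $\cE$.

\subsection{Proof for the case $n\geq 3$ and $c_2\neq 4,5$}

\begin{lemma}\label{three}
Suppose that $n=3$ and $c_2\neq 4,5$. Then $H^1_*(\cE)=0$,
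and no restriction of $\cE$ to a plane has a short resolution
of type $(14)$ or $(16)$.
\end{lemma}
\begin{proof}
Put $M=H^1_*(\cE)$ and $\beta=\max\{0,6c_2-27\}$.
For each plane $H$ choose any short resolution of $\cE|_H$,
and call its type the type of $H$.
By Lemma~\ref{cthree} and \eqref{ineqthree},
\[2\dim M/hM=\gamma-c_3\leq\gamma-\beta.\]
According to \S\ref{plane}, the possibilities are as follows.
\[
\begin{array}{c|ccccccccccc}
\text{type}&(1)&(2)&(3)&(4)&(5)&(11)&(12)&(13)&(14)&(15)&(16)\\ \hline
c_2   &0&2&3&3&3&6 &6 &7 &8 &9 &9\\
\gamma&0&0&1&1&3&10&12&15&20&27&25\\
\beta &0&0&0&0&0&9 &9 &15&21&27&27
\end{array}
\]
This excludes (14) and (16).

Assume that $M\neq 0$. Then $M/hM\neq 0$ for every $h$.
By the table, $\dim M/hM=1$ for every $h\neq 0$,
and either all planes are of type (5) or all planes are of type (12).
In both cases $\cB=\cO_H(b)$ is a line bundle, and
\[M/hM\subset H^1_*(\cE|_H)\subset H^2_*(\cO_H(b)).\]
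By Serre duality, an element of the last module which is killed by
all linear forms has degree $e=-3-b$.
So $M/hM$ lies in degree $e$,
and $h\colon M_{t-1}\to M_t$ is surjective for all $t\neq e$ and all $h\neq 0$.
Hence $M_t=0$ for $t<e$, $\dim M_e=1$,
and $M_{e+1}=0$ by Lemma~\ref{bilinear}~(ii).

For the type (5) we have $e=-2$.
As $M_{-3}=0$, a non-zero section of $\cE|_H(-2)$ lifts to $\cE(-2)$.
Its multiples by linear forms make up $H^0(\cE|_H(-1))$,
so $H^0(\cE(-1))\to H^0(\cE|_H(-1))$ is surjective.
Then $M_{-2}$ injects into $M_{-1}=0$, a contradiction.

For the type (12) we have $e=-1$ and $c_3=10$.
Here $H^1(\cE(-3))=0$, and $H^0(\cE(-2))=0$ because this holds on every plane.
Let $\tE$ be as in Lemma~\ref{extension}.
As $M_{-2}=0$, a non-zero section of $\cE|_H(-1)$ lifts to $\cE(-1)$,
and then to $\tE(-1)$.
The resulting non-zero map $\tE^\vee(1)\to\cO$ splits,
since $\tE^\vee(1)$ is globally generated.
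Thus $\tE\cong\cO(1)\oplus\cF$, where $\cF$ is nef with Chern polynomial
\[\frac{1+3x+6x^2+10x^3}{1+x}\equiv 1+2x+4x^2+6x^3\pmod{x^4}.\]
This contradicts \eqref{ineqthree}, which requires $c_3(\cF)\geq 8$.
(For a general inequality of this kind, see \cite[Lemma~6.1]{Oquadric}.)
\end{proof}

We claim that $H^q_*(\cE)=0$ for $1\leq q\leq n-2$.
For $n=3$ this is Lemma~\ref{three}.
For $n\geq 4$, induction and \eqref{les} show that $h$ is surjective
on $H^q_*(\cE)$ for $1\leq q\leq n-3$ and injective for $2\leq q\leq n-2$.
Since $h$ is nilpotent on these modules, the claim follows.

Hence $\cE$ has a short resolution by Lemma~\ref{numerical}~(i).
Restrict it to a plane inside a linear $\PP^3\subseteq\PP^n$.
Lemmas~\ref{key} and \ref{three} show that all $a_i\geq 0$,
and Lemma~\ref{numerical}~(ii) finishes this case.

\subsection{Proof for the case $n\geq 3$ and $c_2=4$ or $5$}

\begin{lemma}\label{vanishing}
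If $c_2=4$ or $5$, then the following hold for every $n\geq 2$:
\begin{enumerate}
\item[(a)] $H^q(\cE(t))=0$ for $q\geq 1$ and $t\geq -q$;
\item[(b)] $H^q(\cE(t))=0$ for $q\leq n-2$ and $t\leq -q-2$;
\item[(c)] $h^0(\cE(-1))\leq 2$ and $h^{n-1}(\cE(-n))\leq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=2$, the bundle has a resolution of type (6) or (9) by \S\ref{plane},
from which the assertions are read off.
Let $n\geq 3$, and assume them on every hyperplane $H$.
Consider the map $h$ in \eqref{les}.

(a) If $q\geq 2$, then $h$ is injective for $t\geq 1-q$,
and $H^q(\cE(t))=0$ for $t\gg 0$. This settles $q\geq 2$.
If $q=1$, then $h$ is surjective for $t\geq -1$,
and for $t=-1$ its kernel has dimension at most $h^0(\cE|_H(-1))\leq 2<n$.
So $H^1(\cE(-1))=0$ by Lemma~\ref{bilinear}~(ii),
and the higher twists vanish by surjectivity.

(b) If $q\leq n-3$, then $h$ is surjective for $t\leq -q-2$,
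and $H^q(\cE(t))=0$ for $t\ll 0$. This settles $q\leq n-3$.
If $q=n-2$, then $h$ is injective for $t\leq 1-n$,
and for $t=1-n$ its cokernel has dimension at most
$h^{n-2}(\cE|_H(1-n))\leq 2<n$.
So $H^{n-2}(\cE(-n))=0$ by Lemma~\ref{bilinear}~(i),
and the lower twists vanish by injectivity.

(c) By (b), $H^0(\cE(-1))$ embeds in $H^0(\cE|_H(-1))$.
By (a), $H^{n-1}(\cE(-n))$ is a quotient of $H^{n-2}(\cE|_H(1-n))$.
\end{proof}

By (b) we may take $\tE$ as in Lemma~\ref{extension}.
Then $\tE^\vee(1)$ is $0$-regular, and so is $\tE$ by (a).
Let $0\leq p,q\leq n$.
The first regularity gives $H^q(\tE^\vee(-p))=0$ for $q>p$.
The second, with Serre duality, gives the same for $q<p$.
So the Beilinson spectral sequence of $\tE^\vee$ is concentrated in
total degree zero, and $\tE^\vee$ is an iterated extension,
hence a direct sum, of bundles $\Omega^p(p)$.
Setting $\cQ=T_{\PP^n}(-1)$ and comparing first Chern classes, we obtain
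\begin{equation}\label{sum}
\tE\cong\bigoplus_{p=0}^n(\wedge^p\cQ)^{\oplus k_p},
\qquad\sum_{p=1}^n\binom{n-1}{p-1}k_p=3.
\end{equation}

If only $\cO$, $\cQ$, and $\wedge^n\cQ=\cO(1)$ occur,
then $H^q_*(\cE)=0$ for $1\leq q\leq n-2$ by \eqref{ext}.
So $\cE$ has a short resolution,
and restriction to a plane shows that it is of type (6) or (9).

Otherwise $k_p>0$ for some $2\leq p\leq n-1$.
Since $\binom{n-1}{p-1}\geq n-1$, we see from \eqref{sum} that,
up to trivial summands, $\tE$ is one of
\[
\wedge^2\cQ\oplus\cO(1),\quad\wedge^2\cQ\oplus\cQ\quad(n=3);
\qquad\wedge^2\cQ,\quad\wedge^3\cQ\quad(n=4).
\]
Resolve each summand $\wedge^p\cQ$, $1\leq p\leq n-1$, by the Koszul complex
\[
0\to\cO(-p)\to\cO(1-p)^{\oplus n+1}\to\dots\to
\cO^{\oplus\binom{n+1}{p}}\to\wedge^p\cQ\to 0.
\]
We get a resolution of $\tE$ of the form (7), (10), (10), (8), respectively.
Its last map $\cF_0\to\tE$ is surjective on global sections,
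and $\cF_0$ is $\cO^{\oplus l}$ or $\cO(1)\oplus\cO^{\oplus l}$.
Hence the inclusion in \eqref{ext} lifts to a map
$u\colon\cO^{\oplus k}\to\cF_0$, injective on every fibre.
Its component $\cO^{\oplus k}\to\cO^{\oplus l}$ is injective,
because every section of $\cO(1)$ has a zero.
So $\Coker u$ is isomorphic to $\cF_0$ with $k$ trivial summands removed.
Replacing $\cF_0$ by $\Coker u$ gives a resolution of $\cE$ of the same form.
This proves Theorem~\ref{main}. \qed

\section{Remarks on the cases (17)--(20)}\label{remarks}

The four further alternatives in \cite[Theorem~1]{O} all have $c_2=9$. They are:
\begin{enumerate}
\item[(17)] $n=2$, and $\cE$ has a resolution
\[0\to\cO(-3)^{\oplus r}\to\cO(-2)^{\oplus 3r+3}
\to\cO(-1)^{\oplus 3r+3}\to\cE\to 0;\]
\item[(18)] $n=2$, and $\cE$ has a resolution
\[0\to\cO(-2)^{\oplus 4}\to
\cO(1)\oplus\cO^{\oplus r-3}\oplus\cO(-1)^{\oplus 6}\to\cE\to 0;\]
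\item[(19)] $n\geq 3$, $c_3=27$, $h^0(\cE(-1))=1$;
\item[(20)] $n\geq 4$, $c_3=27$, $h^0(\cE(-1))=0$, $h^{n-3}(\cE(2-n))=1$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main}, a nef bundle with $c_1=3$ and $c_2=9$
is in the case (15) or (16).
Hence $H^0(\cE(-1))=0$, which excludes (18) and (19),
and $H^{n-3}_*(\cE)=0$ for $n\geq 4$, which excludes (20).
A bundle in (17) has $h^1(\cE)=0$,
while a bundle on $\PP^2$ in (15) has $h^1(\cE)=1$;
so (17) is contained in (16).
Finally, in every case of Theorem~\ref{main} other than (14) and (16),
$\cE$ is a quotient of a direct sum of globally generated line bundles.
\end{proof}

\end{document}
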